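# Too many factors in panel regression: the Moon–Weidner conjecture for separable errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moon and Weidner (2015) proved that fitting too many factors in a panel regression with interactive fixed effects does not change the limit law of least squares, provided the errors are i.i.d. Gaussian. They conjectured that this holds more generally. We settle the question for separable errors with a regular spectral edge that are independent across units or across periods. Only $4+\varepsilon$ moments are needed. The conjecture is true when the units, or the periods, have i.i.d. error vectors. In general it holds under a non-collinearity condition with an explicit constant, and we prove that this constant is optimal. In particular, the conjecture can fail for independent heteroskedastic Gaussian errors. The main step is a moment bound for the resolvent of the noise, which resembles the idiosyncrasy criterion of Tavakoli, Nisol and Hallin.

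## 1. The problem and previous results

We observe $N\times T$ matrices $Y,X_1,\dots,X_K$ with
$$Y=\beta^0\cdot X+\Gamma+e,\qquad \beta\cdot X=\sum_k\beta_kX_k,$$
where $\Gamma$ has unknown rank $r$. The least squares estimator with $R$ factors is
$$\hat\beta_R\in\arg\min_{\beta\in\mathbb R^K}\ \min_{\operatorname{rank}\hat\Gamma\le R}\|Y-\beta\cdot X-\hat\Gamma\|_F^2 .$$
Throughout, $K$ and $R>r\ge0$ are fixed, $T\to\infty$, and $N/T$ is bounded away from $0$ and $\infty$. Bai [2] found the limit law of $\sqrt{NT}(\hat\beta_r-\beta^0)$. Since $r$ is unknown, one wants to know whether
$$\sqrt{NT}\,(\hat\beta_R-\hat\beta_r)\xrightarrow{P}0. \tag{1}$$

Moon and Weidner [7, Theorem 3.1] proved (1) under the following assumptions:

- the errors are i.i.d. Gaussian;
- the factors are strong, so the nonzero singular values of $\Gamma$ have order $T$;
- each regressor is the sum of a bounded-rank part, a part of norm $O_P(N^{3/4})$, and a filter of past errors;
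- the regressors satisfy moment conditions up to order 26, and condition (NC) below.

They call the normality assumption technical and write: "We believe, however, that those high-level conditions and thus our main result hold more generally" [7, Section 3, Remark (vii)]. They support this by simulating non-normal, serially correlated errors. For certain correlated errors they prove only an intermediate convergence rate (Appendix A.3). They also show by example that the usual weak-dependence assumptions alone do not imply (1) (Section 4.3).

To my knowledge, theirs is still the best result on (1) under primitive assumptions. Zhu [10] and Armstrong, Weidner and Zeleneev [1] obtain the rate $\sqrt{NT}$ with weak factors, but for different estimators. Liao, Tong, Wang and Xiu [6] use local laws to study overfitted principal components and $\sqrt T$-inference in factor-augmented regression, with serially independent subexponential errors. None of these results gives (1).

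## 2. Results

We write $s_j(M)$ for the $j$th singular value, $\|M\|=s_1(M)$, and $\langle\cdot,\cdot\rangle$ for the Frobenius inner product. Constants $c,C>0$ may change from line to line, and "wpa1" means with probability approaching one. Let $\widetilde M$ denote $M$ with the column space of $\Gamma$ projected out on the left and its row space projected out on the right.

**(E) Errors.** We have $e=A^{1/2}ZB^{1/2}$. The entries of $Z$ are i.i.d. from a fixed law with mean 0, variance 1 and $E|Z_{11}|^{4+\varepsilon_0}<\infty$ for some $\varepsilon_0>0$. The matrices $A,B\succeq0$ are deterministic, at least one is diagonal, $\|A\|,\|B\|\le C$, and $\operatorname{tr}A,\operatorname{tr}B\ge cT$. The spectral edge is regular in the following standard sense [9].

Let $m_1,m_2$ be the unique solution, with values in the upper half-plane, of
$$m_1(z)=-\frac{\operatorname{tr}A(I+m_2A)^{-1}}{zT},\qquad m_2(z)=-\frac{\operatorname{tr}B(I+m_1B)^{-1}}{zT},\qquad \operatorname{Im}z>0. \tag{2}$$
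These are Stieltjes transforms of positive measures on $[0,\infty)$ with a common right endpoint $\lambda_+$. Regularity means
$$1+\|A\|\,m_2(\lambda_+)\ge c,\qquad 1+\|B\|\,m_1(\lambda_+)\ge c. \tag{3}$$
Lemma 1 verifies (3) in the usual examples.

**(F) Factors.** The rank of $\Gamma$ is $r$ wpa1. If $r\ge1$, then $s_r(\Gamma)/\sqrt T\xrightarrow{P}\infty$.

**(X) Regressors.** We have $X_k=X_k^\circ+eL_k$. The collection $(\Gamma,X_1^\circ,\dots,X_K^\circ)$ is independent of $Z$, and $\|X_k^\circ\|_F=O_P(T)$. Each $L_k$ is deterministic, has zero diagonal, and satisfies $\|L_k\|\le C$. All $L_k$ vanish unless $B$ is diagonal. The term $eL_k$ allows lagged dependent variables.

**(NC) Non-collinearity**, as in [7]. Wpa1, $\sum_{j>R+r}s_j^2(\alpha\cdot X)\ge cT^2$ for all unit vectors $\alpha$.

For $\theta\ge1$, say that **NC($\theta$)** holds if wpa1, for all unit vectors $\alpha$,
$$\|\alpha\cdot\widetilde X\|_F^2-\theta\sum_{j\le R-r}s_j^2(\alpha\cdot\widetilde X)\ge cT^2 .$$
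Since $M-\widetilde M$ has rank at most $2r$, (NC) implies NC(1). Finally define
$$d(z)=z\,\bigl(1+\|A\|m_2(z)\bigr)\bigl(1+\|B\|m_1(z)\bigr),\qquad \rho=\sup_{z>\lambda_+}\frac{z-\lambda_+}{d(z)} .$$
The number $\rho$ is determined by the spectra of $A$ and $B$, and may depend on $T$.

**Theorem 1.** *Assume (E), (F), (X) and (NC). There is $\delta=\delta(\varepsilon_0)>0$ such that*
$$\sqrt{NT}\,(\hat\beta_R-\hat\beta_r)=O_P(T^{-\delta}) \tag{4}$$
*in each of the following cases:*

*(a) $A$ or $B$ is a multiple of the identity;*

*(b) $\|\widetilde X_k\|=o_P(T)$ for every $k$;*

*(c) NC($\rho$) holds.*

*In general, (4) holds if and only if $\sqrt T(\hat\beta_R-\beta^0)\xrightarrow{P}0$.*

Case (a) contains [7, Theorem 3.1]. It removes normality, the rank and $N^{3/4}$ restrictions on the regressors, and their higher moment conditions. It replaces strong factors by any factors that dominate the noise. It also allows serial correlation, or alternatively cross-sectional correlation and heteroskedasticity. Case (b) covers regressors that have no strong component left once the true factors and loadings are projected out.

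The constant $\rho$ cannot be lowered for any error model satisfying (E).

**Theorem 2.** *Assume (E) and $1\le\theta<\liminf\rho$. Take $K=R=1$ and $r=0$. There is a deterministic regressor satisfying (X), (NC) and NC($\theta$) for which*
$$\hat\beta_0-\beta^0=O_P(T^{-1}),\qquad\text{but}\qquad |\hat\beta_1-\beta^0|\ge cT^{-1/2}\ \text{ wpa1}.$$
*This occurs, with a bounded regressor, for independent Gaussian errors whose standard deviation is doubled in 1% of the units and doubled in 1% of the periods.*

**Extensions and limits.** When all $L_k=0$, two further cases reduce to (E).

- If $Z$ is Gaussian, rotating the data makes $A$ diagonal, so no diagonality assumption is needed.
- Moving averages with presample innovations have the form $e=A^{1/2}Z\Psi$, with $\Psi$ of size $T_1\times T$ and $T\le T_1\le CT$. Polar decomposition gives $O$ with $O'O=I$ and $\Psi O'=(\Psi\Psi')^{1/2}$. Multiplying the data on the right by $O'$ preserves singular values and hence the estimators. So one may take $B=\Psi\Psi'$. This covers, for example, MA(1) errors with Student $t_5$ innovations.

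I do not treat non-separable covariances, or non-Gaussian errors that are correlated in both directions.

**Method.** Tavakoli, Nisol and Hallin [8] extend the factor theory of Chamberlain and Rothschild [4] to panels with values in Hilbert spaces. A component is common if its eigenvalues diverge, at any rate. It is idiosyncratic if its covariance operator stays bounded, and then every aggregate is controlled by the norm of its weights.

Section 4 proves a bound of similar form for the resolvent of the noise just outside its spectrum. The regressors serve as the weights, so only their Frobenius norms matter. Section 5 uses the resulting bound to show that the surplus principal components are almost orthogonal to the regressors. No lower bound on eigenvalue spacings is needed.

## 3. Preliminaries

### The deterministic quantities

By [9, Section 2.2], even without (3), we have $\lambda_+\le C$. On $[\lambda_+,\infty)$ the $m_i$ are negative and increasing, with $1+\|A\|m_2>0$ and $1+\|B\|m_1>0$. Equation (2) then gives $\lambda_+\ge\|A\|\operatorname{tr}B/T\ge c$. Put $s_+=\sqrt{\lambda_+}$.

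**Lemma 1.**

*(i) Suppose there are $c>0$ and $\nu<2$ with the following property. For $M\in\{A,B\}$, each small fixed $\epsilon>0$ and all large $T$, at least $c\epsilon^\nu T$ eigenvalues of $M$ lie in $[(1-\epsilon)\|M\|,\|M\|]$. Then (3) follows from the rest of (E).*

*(ii) Under (E), $1\le\rho\le C$. If $A$ or $B$ is a multiple of the identity, then $\rho=1$.*

Part (i) applies to multiples of the identity and to finitely many variance classes with positive proportions. By Szegő's theorem it also applies to stationary covariances with a Lipschitz spectral density.

*Proof.* (i) Put $t_A=(zT)^{-1}\operatorname{tr}A^2(I+m_2A)^{-2}$, and define $t_B$ symmetrically. Differentiating (2) at $z>\lambda_+$ gives $m_1'>t_Am_2'$ and $m_2'>t_Bm_1'$. Hence $t_At_B<1$. Since $t_B\ge\operatorname{tr}B^2/(zT)$, letting $z\downarrow\lambda_+$ gives
$$T^{-1}\operatorname{tr}A^2(I+m_2(\lambda_+)A)^{-2}\le C.$$
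If $1+\|A\|m_2(\lambda_+)\le\epsilon$, every eigenvalue $a\ge(1-\epsilon)\|A\|$ has $1+am_2(\lambda_+)\le2\epsilon$. The left side is then at least $c\epsilon^{\nu-2}$, which is impossible for small fixed $\epsilon$. The argument for $B$ is the same.

(ii) We have $cz\le d(z)\le z$, so $1\le\rho\le C$. Let $A=aI$ and
$$\mu(z)=\frac1{z(1+am_2(z))}=-\frac{T}{Na}\,m_1(z).$$
Since $z\mu(z)\to1$ as $z\to\infty$, we have $\mu(z)=\int(z-t)^{-1}\pi(dt)$ for a probability measure $\pi$ on $[0,\lambda_+]$. Now $d=1/\mu-\|B\|Na/T$, so $d'=-\mu'/\mu^2\ge1$ by Cauchy–Schwarz. As $d(\lambda_+)>0$, we get $d(z)\ge z-\lambda_+$. The case $B=bI$ is symmetric. ∎

### Normalization and truncation

Set
$$W=e/\sqrt T,\qquad F=\Gamma/\sqrt T,\qquad D_k=X_k/T,\qquad M^\sharp=\begin{pmatrix}0&M\\M'&0\end{pmatrix}.$$
The nonzero eigenvalues of $M^\sharp$ are the nonzero numbers $\pm s_j(M)$.

Fix $\phi\in(0,1/12)$ with $(4+\varepsilon_0)(1/2-\phi)>2$, and put
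$$\kappa=T^{-1/2-\phi/4}.$$
Replace by zero the entries of $Z$ larger in modulus than $t=\frac12T^{1/2-\phi}$. Then centre and rescale to variance one. Call the result $\hat Z$, and put $\hat W=A^{1/2}\hat ZB^{1/2}/\sqrt T$.

Wpa1 no entry is replaced. The truncated law has mean $O(t^{-3})$ and variance $1+O(t^{-2})$. Using $\|\hat W\|=O_P(1)$ from (8) below,
$$\|W-\hat W\|=O_P(T^{-1+3\phi})=o_P(\kappa). \tag{5}$$

### The random matrix input

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(T^{-a})$ for every $a$, uniformly in the deterministic parameters. Write $\xi\prec b$ if $|\xi|\le T^\epsilon b$ w.o.p. for every $\epsilon>0$. Define
$$G(\zeta)=(\zeta-\hat W^\sharp)^{-1},\qquad \Pi(\zeta)=\Pi_1\oplus\Pi_2=\zeta^{-1}\bigl[(I+m_2(\zeta^2)A)^{-1}\oplus(I+m_1(\zeta^2)B)^{-1}\bigr].$$

**Local law** (Yang [9, Lemma 2.6, Theorems 3.6 and 3.8], with $z=\zeta^2$). *Let $A,B$ be as in (E). Let $\hat Z$ have i.i.d. standardized entries, bounded by $T^{1/2-\phi}$ and with bounded fourth moment. Uniformly over $\zeta=x+i\eta$ with $s_+\le x\le C$ and $T^{-2/3}\le\eta\le c$, and over deterministic unit vectors $u,v$,*
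$$\|\Pi(\zeta)\|\le C,\qquad\|\Pi(\zeta)-\Pi(x)\|\le C\sqrt\eta, \tag{6}$$
$$u'(G(\zeta)-\Pi(\zeta))v\prec T^{-\phi}+(T\eta)^{-1/2},\qquad \operatorname{tr}(G(\zeta)-\Pi(\zeta))\prec\eta^{-1}. \tag{7}$$
*For each fixed $j$,*
$$s_j(\hat W)-s_+\prec T^{-2/3}. \tag{8}$$

Here (6) follows from (3) and the square-root behaviour of the densities at $\lambda_+$. The third-moment condition in [9] is not needed, because $A$ or $B$ is diagonal.

## 4. An idiosyncratic panel built from the resolvent

In this section $x=s_++\kappa$ and $G=G(x)$. By (8), the event
$$\Omega=\{|s_j(\hat W)-s_+|\le\kappa/4\ \text{ for all }j\le R+r\}$$
holds w.o.p. On $\Omega$, every eigenvalue $t$ of $x-\hat W^\sharp$ is at least $3\kappa/4$. Hence
$$t^{-1}\le C\operatorname{Re}(t+i\kappa)^{-1},\qquad t^{-2}\le C\kappa^{-1}\,|\operatorname{Im}(t+i\kappa)^{-1}|.$$
Apply (6) and (7) at $\eta=\kappa$. For a deterministic unit vector $u$ we get $u'Gu\le C$ w.o.p., $|Gu|^2\prec\kappa^{-1}T^{-\phi}$, and $\|G\|_F^2\prec T\kappa^{-1/2}+\kappa^{-2}$. Since $T\kappa^2=T^{-\phi/2}$, it follows that w.o.p.
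$$G\succeq0,\qquad\|G\|\le2/\kappa,\qquad u'Gu\le C,\qquad|Gu|^2\le T\kappa,\qquad\|G\|_F^2\le T^{4/3}. \tag{9}$$

Let $\mathcal I\subset\{1,\dots,N+T\}$ be the set of time indices if $B$ is diagonal, and the set of unit indices otherwise. The columns $w_i$, $i\in\mathcal I$, of $\hat W^\sharp$ are independent and vanish on $\mathcal I$. Each is $T^{-1/2}$ times a bounded matrix applied to a row or column of $\hat Z$.

For distinct $i,j\in\mathcal I$, a deterministic vector $y$ and a deterministic matrix $S$, the fourth moment bound gives
$$\|y'w_i\|_{L^4}\le\frac{C|y|}{\sqrt T},\qquad\|w_i'Sw_j\|_{L^4}\le\frac{C\|S\|_F}{T},\qquad\operatorname{Var}(w_i'Sw_i)\le\frac{C\|S\|_F^2}{T^2}. \tag{10}$$
Since $Ew_i=0$, Cauchy–Schwarz also gives, for scalar functions $f$,
$$|E[f(w_i)w_i]|^2\le CT^{-1}\operatorname{Var}f(w_i). \tag{11}$$

**Lemma 2.** *Let $i\ne j$ lie in $\mathcal I$, and let $u,v$ be deterministic unit vectors vanishing at $i$ and $j$. Then*
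$$\bigl|E[1_\Omega\,G_{ij}\,u'Gv]\bigr|\le C/T.$$

*Proof.* Delete rows and columns $i,j$ from $x-\hat W^\sharp$, invert, and pad with zeros. Call the result $G^\circ$. It is independent of $(w_i,w_j)$. For $l\in\{i,j\}$ put
$$b_l=x-w_l'G^\circ w_l,\qquad\gamma=w_i'G^\circ w_j,\qquad p_l=u'G^\circ w_l,\qquad q_l=v'G^\circ w_l,$$
$$\Sigma=\begin{pmatrix}b_i&-\gamma\\-\gamma&b_j\end{pmatrix},\qquad\Delta=b_ib_j-\gamma^2.$$
By the Schur complement formula, $\Sigma^{-1}$ is the $\{i,j\}$ block of $G$, and
$$G_{ij}=\frac\gamma\Delta,\qquad u'Gv=u'G^\circ v+\frac{b_jp_iq_i+b_ip_jq_j+\gamma(p_iq_j+p_jq_i)}{\Delta}. \tag{12}$$
Also $G^\circ=G-V\Sigma V'$, where $V$ consists of columns $i$ and $j$ of $G$.

By (9), w.o.p. $c_0I\preceq\Sigma\preceq xI$ for a constant $c_0>0$. Hence $0\preceq G^\circ\preceq G$. Moreover $\|V\|^2\le2T\kappa$, and $|V'u|\le C$ by Cauchy–Schwarz. Thus $|G^\circ u|^2\le CT\kappa$, and likewise for $v$.

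Let $\Omega^\circ$ be the event that $G^\circ$ exists and satisfies (9) for $u$ and $v$, with these enlarged constants. It holds w.o.p. and is independent of $(w_i,w_j)$.

W.o.p. we also have $c_0\le b_l\le x$, $\Delta\ge c_0^2$, $|\gamma|\le x$, and
$$p_l^2\le(u'G^\circ u)(w_l'G^\circ w_l)\le C,\qquad q_l^2\le C.$$
Put $\bar b_l=\max(b_l,c_0)$. Substituting $\Delta^{-1}=(b_ib_j)^{-1}+O(\gamma^2)$ in (12) gives, w.o.p.,
$$G_{ij}\,u'Gv=\gamma\left[\frac{u'G^\circ v}{\bar b_i\bar b_j}+\frac{p_iq_i}{\bar b_i^2\bar b_j}+\frac{p_jq_j}{\bar b_i\bar b_j^2}\right]+O\Bigl(|\gamma|^3+\gamma^2|p_iq_j|+\gamma^2|p_jq_i|\Bigr). \tag{13}$$
The left side is bounded by a power of $T$ on $\Omega$. So are all displayed terms on the right on $\Omega^\circ$. Exceptional events therefore contribute $O(T^{-2})$. It remains to bound the conditional expectation of the right side given $G^\circ$, on $\Omega^\circ$.

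Conditionally, (9) and (10) give
$$\|\gamma\|_{L^4}\le CT^{-1/3},\qquad\|p_l\|_{L^4},\|q_l\|_{L^4}\le C\sqrt\kappa,\qquad\operatorname{Var}b_l\le CT^{-2/3}\le C\kappa .$$
By Hölder's inequality, the error term in (13) has expectation at most $C(T^{-1}+T^{-2/3}\kappa)\le C/T$.

Each main term is a bounded multiple of $\gamma f(w_i)g(w_j)$, where $f$ and $g$ have the form $1/\bar b_l$ or $p_lq_l/\bar b_l^2$. Both forms have variance at most $C\kappa$: the first is a Lipschitz function of $b_l$, and the second has second moment $O(\kappa^2)$. Independence and (11) give
$$\bigl|E[\gamma f(w_i)g(w_j)\mid G^\circ]\bigr|=\bigl|E[fw_i\mid G^\circ]'\,G^\circ\,E[gw_j\mid G^\circ]\bigr|\le\frac2\kappa\cdot\frac{C\kappa}{T}.\qquad∎$$

We now use an elementary row-sum bound, which also appears as an idiosyncrasy criterion in [8, comment (c) after Definition 2.1]. If centred Hilbert-space-valued variables satisfy $\max_i\sum_j\|E[\xi_i\otimes\xi_j]\|\le C$, then their joint covariance operator has norm at most $C$. Indeed,
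$$E\Bigl(\sum_i\langle y_i,\xi_i\rangle\Bigr)^2\le\sum_{i,j}\|E[\xi_i\otimes\xi_j]\|\,|y_i||y_j|\le C\sum_i|y_i|^2. \tag{14}$$

**Lemma 3.** *Let $J\subset\mathcal I$, and let $U$ be a deterministic $(N+T)\times(N+T)$ matrix supported on $J\times J^c$. Then*
$$E\bigl[1_\Omega\|G^{1/2}UG^{1/2}\|_F^2\bigr]\le C\|U\|_F^2 .$$

*Proof.* Given $\hat Z$, on $\Omega$, let $g,\bar g$ be independent $N(0,G)$ vectors. Set both to zero off $\Omega$. Define the $\mathbb R^{J^c}$-valued panel
$$\xi_i=g_i\,\bar g_{J^c},\qquad i\in J.$$
Then $E[\xi_i\otimes\xi_j]=E[1_\Omega G_{ij}G_{J^cJ^c}]$. Its norm is at most $C$ for $i=j$, by (9), and at most $C/T$ for $i\ne j$, by Lemma 2.

Apply (14) with $y_i$ the rows of $U$. Its left side is $E(g'U\bar g)^2=E[1_\Omega\|G^{1/2}UG^{1/2}\|_F^2]$. ∎

**Proposition 4.** *Let $H=x-W^\sharp$. Wpa1, $H$ is positive definite and $s_{R+r}(W)\ge x-2\kappa$. For every $k$,*
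$$\|H^{-1/2}D_k^\sharp H^{-1/2}\|=O_P(1). \tag{15}$$

*Proof.* The first claims follow from (5) and (8). These also give $H\succeq\frac12G^{-1}$ wpa1. So for every matrix $U$,
$$\|H^{-1/2}UH^{-1/2}\|\le2\|G^{1/2}UG^{1/2}\|_F .$$

For the exogenous part, write $(X_k^\circ/T)^\sharp=U+U'$ with $U$ supported on $\mathcal I\times\mathcal I^c$. Then $\|U\|_F=O_P(1)$, and Lemma 3 applies conditionally on $X_k^\circ$.

Now suppose $L_k\ne0$, so that $\mathcal I$ is the set of time indices. With $\mathcal L=0\oplus L_k$,
$$(eL_k/T)^\sharp=T^{-1/2}(W^\sharp\mathcal L+\mathcal L'W^\sharp).$$
Since $W^\sharp$ commutes with $H$ and has norm $O_P(1)$, it suffices to show $\|G^{1/2}\mathcal LG^{1/2}\|_F=O_P(\sqrt T)$.

We use the standard decoupling identity. Let $J$ be a uniformly random subset of $\mathcal I$, and let $P_J$ be the coordinate projection. As $\mathcal L$ has zero diagonal, $\mathcal L=4E_J[P_J\mathcal LP_{J^c}]$. Jensen's inequality and Lemma 3 give
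$$E[1_\Omega\|G^{1/2}\mathcal LG^{1/2}\|_F^2]\le C\|L_k\|_F^2\le CT.\qquad∎$$

## 5. Three perturbation lemmas

In the first two lemmas, $F$ is any matrix of rank $r$, tildes refer to $F$, and $\sigma=s_r(F)$. If $r=0$, set $\sigma=\infty$.

**Lemma 5 (surplus singular vectors).** *Suppose $H=x-W^\sharp$ is positive definite, $s_{R+r}(W)\ge x-2\kappa$, and $\sigma\ge6x$. Let $P$ satisfy $\|H^{-1/2}P^\sharp H^{-1/2}\|\le1/2$. Let $u,v$ be unit singular vectors of $M=F+W-P$ for $s_j(M)$, where $r<j\le R$. Then for every $D$,*
$$|u'Dv|\le14\kappa\,\|H^{-1/2}D^\sharp H^{-1/2}\| .$$

*Proof.* Put $H_1=x-(W-P)^\sharp$. Then $\frac12H\preceq H_1\preceq\frac32H\preceq3xI$. The min–max principle gives $s_1(W-P)<x$ and $s_{R+r}(W-P)\ge x-3\kappa$. Since $F$ has rank $r$, Weyl's inequalities show that $h=x-s_j(M)$ satisfies $0<h\le\min(3\kappa,x)$.

Let $\psi=(u,v)/\sqrt2$ and $\mathcal E=\psi'H_1\psi$. The eigenvalue equation for $M^\sharp$ reads $F^\sharp\psi=(H_1-h)\psi$. Every nonzero eigenvalue of $F^\sharp$ has modulus at least $\sigma$. Therefore
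$$\mathcal E-h=\psi'F^\sharp\psi\le\frac{|F^\sharp\psi|^2}{\sigma}\le\frac{3x\mathcal E+h^2}{\sigma}\le\frac{\mathcal E}2+\frac h6 .$$
So $\mathcal E\le7\kappa$ and $\psi'H\psi\le14\kappa$. Finally, $u'Dv=\psi'D^\sharp\psi$. ∎

Write $M_{(r)}$ for the rank-$r$ truncation of a singular value decomposition of $M$.

**Lemma 6 (removing the true factors).** *Let $M=F+S$ with $\|S\|\le C_0$ and $\sigma\ge4C_0$. Then*
$$\|M-M_{(r)}-\widetilde S\|_F\le C/\sigma .$$
*The function $\Phi(M)=\sum_{j>r}s_j^2(M)$ is smooth near $M$, with gradient $2(M-M_{(r)})$. Its second derivative in direction $D$ is $2\|\widetilde D\|_F^2+O(\sigma^{-1})\|D\|_F^2$. The constants depend only on $r$ and $C_0$.*

*Proof.* The case $r=0$ is immediate. Otherwise, $2r$ eigenvalues of $M^\sharp$ have modulus at least $\sigma-C_0$, and the rest have modulus at most $C_0$. Let $\hat Q$ project onto the eigenvectors of the latter group, and let $Q$ project onto $\ker F^\sharp$. These projections have equal rank, and $\|\hat QF^\sharp\|\le2C_0$.

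With $+$ denoting the pseudoinverse,
$$\|\hat Q-Q\|=\|\hat Q(I-Q)\|=\|\hat QF^\sharp(F^\sharp)^+\|\le2C_0/\sigma,$$
$$\|\hat QF^\sharp\hat Q\|=\|\hat QF^\sharp(F^\sharp)^+F^\sharp\hat Q\|\le4C_0^2/\sigma .$$
Both $\hat Q-Q$ and $\hat QF^\sharp\hat Q$ have rank at most $4r$. Since $\hat QM^\sharp\hat Q=(M-M_{(r)})^\sharp$ and $QS^\sharp Q=\widetilde S^\sharp$, the first claim follows.

Near $M$ we have $\Phi=\frac12\operatorname{tr}\chi(M^\sharp)$, where $\chi(t)=t^21_{\{|t|<\sigma/2\}}$ is smooth near the spectrum. This gives the gradient. Let $(\mu_a,\psi_a)$ be the eigenpairs of $M^\sharp$. By the Daleckii–Krein formula, the second derivative is
$$\frac12\sum_{a,b}\frac{\chi'(\mu_a)-\chi'(\mu_b)}{\mu_a-\mu_b}\,(\psi_a'D^\sharp\psi_b)^2 ,$$
with the quotient read as $\chi''(\mu_a)$ when $\mu_a=\mu_b$. The quotient is $2$ for two small eigenvalues, $0$ for two large ones, and $O(1/\sigma)$ otherwise. So the expression equals $\|\hat QD^\sharp\hat Q\|_F^2+O(\sigma^{-1})\|D\|_F^2$. Replacing $\hat Q$ by $Q$ finishes the proof. ∎

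The last lemma uses the standard finite-rank reduction for outlying singular values [3, 5].

**Lemma 7.** *Assume (E), and let $P$ be any deterministic sequence of matrices with $\|P\|_F\le C$.*

*(i) For fixed $j$, $s_j^2(W+P)\le\lambda_++\rho\,s_j^2(P)+o_P(1)$.*

*(ii) Let $P=t\,uv'$, where $u,v$ are top unit eigenvectors of $A,B$. If $\lambda_++c\le z\le C$ and $t^2\ge(1+c)d(z)$, then $s_1^2(W+P)\ge z-o_P(1)$.*

*Proof.* By (5), we may replace $W$ by $\hat W$. First let $P$ have bounded rank, and let $y\in[s_++c,C]$. Wpa1 $G=G(y)$ is positive definite. In that case $s_1(\hat W+P)<y$ if and only if $\lambda_{\max}(G^{1/2}P^\sharp G^{1/2})<1$.

Write $P^\sharp=V\Theta V'$, where $V$ has a bounded number of orthonormal columns. The nonzero eigenvalues of $G^{1/2}P^\sharp G^{1/2}$ are those of $(V'GV)^{1/2}\Theta(V'GV)^{1/2}$. By (8), $\|G(y)-G(y+i\kappa)\|=O_P(\kappa)$. So (6) and (7) give $V'GV=V'\Pi(y)V+o_P(1)$. Hence
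$$\lambda_{\max}(G^{1/2}P^\sharp G^{1/2})=\|\Pi_1(y)^{1/2}P\,\Pi_2(y)^{1/2}\|+o_P(1).$$
The norm on the right is at most $\|P\|/\sqrt{d(y^2)}$, with equality for the matrix in (ii). Taking $y^2=z$ proves (ii).

Next take $y^2=\lambda_++\rho(\|P\|^2+\epsilon)$. Then $d(y^2)\ge\|P\|^2+\epsilon$ by the definition of $\rho$. As $\epsilon>0$ is arbitrary, this proves (i) for $j=1$ and bounded rank.

For general $P$, discard the singular values below $\epsilon$. This leaves rank at most $C/\epsilon^2$ and changes $s_1(W+P)$ by at most $\epsilon$. For general $j$, use $s_j(W+P)\le s_1(W+P-P_{(j-1)})$. ∎

## 6. Proof of Theorem 1

Put $\tau=\sqrt T(\beta-\beta^0)$ and
$$M(\tau)=F+W-\tau\cdot D,\qquad\ell_n(\tau)=\sum_{j>n}s_j^2(M(\tau)).$$
For $n\in\{r,R\}$, the vector $\hat\tau_n=\sqrt T(\hat\beta_n-\beta^0)$ minimizes $\ell_n$. We have $\|D_k\|_F=O_P(1)$ and
$$\langle W,D_k\rangle=o_P(1),\qquad\langle W,\widetilde D_k\rangle=o_P(1). \tag{16}$$

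To check (16), note that the exogenous parts have conditional mean zero and conditional variance $O_P(1/T)$. The remaining part of $D_k$ is $T^{-1/2}WL_k$. If it is nonzero, the columns of $W$ are independent, and $L_k$ has zero diagonal. So
$$E\langle W,T^{-1/2}WL_k\rangle^2\le CT^{-2}\|L_k\|_F^2\le C/T.$$
Applying the tilde changes this part by a matrix of rank at most $2r$ and norm $O_P(T^{-1/2})$.

**Step 1: $\hat\tau_r$ and $\hat\tau_R$ are $O_P(1)$.** This is the argument behind [7, Theorem 4.1]. Suppose $(\tau,\hat F)$, with $\operatorname{rank}\hat F\le R$, fits at least as well as $(0,F)$. Put $S=\tau\cdot D+\hat F-F$. By (NC), $|\tau|\le C\|S\|_F$, and hence $\|\hat F-F\|_F\le O_P(1)\|S\|_F$. Then
$$\|S\|_F^2\le2\langle W,S\rangle\le o_P(1)|\tau|+2\sqrt{R+r}\,\|W\|\,\|\hat F-F\|_F\le O_P(1)\|S\|_F .$$
So all such $\tau$ are uniformly $O_P(1)$. This also shows that minimizers exist wpa1.

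**Step 2: the correctly specified objective.** By Lemma 6, (F) and (16), $\nabla\ell_r(0)=o_P(1)$. Uniformly on bounded sets,
$$\partial_k\partial_l\ell_r(\tau)=2\langle\widetilde D_k,\widetilde D_l\rangle+o_P(1),\qquad\ell_r(\tau)-\ell_r(0)=\|\tau\cdot\widetilde D\|_F^2+o_P(1). \tag{17}$$
By NC(1), wpa1 the Hessian is at least $cI$ on any fixed ball. In particular $\hat\tau_r=o_P(1)$. Thus (4) implies $\hat\tau_R=o_P(1)$.

**Step 3: $\hat\tau_R=o_P(1)$ implies (4).** Take a singular value decomposition $M=M(\hat\tau_R)=\sum_js_ju_jv_j'$. The pair $(\hat\tau_R,M_{(R)})$ solves the least squares problem, so the normal equations give $\langle D_k,M-M_{(R)}\rangle=0$. By Lemma 6,
$$\partial_k\ell_r(\hat\tau_R)=-2\langle D_k,M-M_{(r)}\rangle=-2\sum_{j=r+1}^Rs_j\,u_j'D_kv_j .$$

By Proposition 4, (F) and $\hat\tau_R=o_P(1)$, the hypotheses of Lemma 5 hold wpa1 with $x=s_++\kappa$ and $P=\hat\tau_R\cdot D$. That lemma is deterministic, so the dependence of $P$ on $W$ does not matter. Together with (15), it gives $u_j'D_kv_j=O_P(\kappa)$ for $r<j\le R$. Also $s_j\le x$ for these $j$.

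Hence $\nabla\ell_r(\hat\tau_R)=O_P(\kappa)$, while $\nabla\ell_r(\hat\tau_r)=0$. Strong convexity gives $|\hat\tau_R-\hat\tau_r|=O_P(\kappa)$. Therefore
$$\sqrt{NT}\,|\hat\beta_R-\hat\beta_r|=O_P(\sqrt T\kappa)=O_P(T^{-\phi/4}),$$
which is (4) with $\delta=\phi/4$.

**Step 4: NC($\rho$) implies $\hat\tau_R=o_P(1)$.** Let $1\le j\le R-r$. Projections do not increase singular values. So Lemma 6 gives, uniformly on bounded sets,
$$s_{r+j}(M(\tau))=s_j(\widetilde W-\tau\cdot\widetilde D)+o_P(1)\le s_j(W-\tau\cdot\widetilde D)+o_P(1).$$
Up to $o_P(1)$ in operator norm, $\widetilde D_k$ equals $\widetilde X_k^\circ/T$, which is independent of $W$. Applying Lemma 7(i) conditionally gives
$$s_{r+j}^2(M(\tau))\le\lambda_++\rho\,s_j^2(\tau\cdot\widetilde D)+o_P(1).$$
The terms depending on $\tau$ are locally Lipschitz with $O_P(1)$ constants. A finite net therefore makes this bound uniform on bounded sets.

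Weyl's inequality, (5) and (8) give $s_{r+j}^2(M(0))\ge s_{2r+j}^2(W)=\lambda_++o_P(1)$. Combining these bounds with (17) and NC($\rho$),
$$\ell_R(\tau)-\ell_R(0)\ge\|\tau\cdot\widetilde D\|_F^2-\rho\sum_{j\le R-r}s_j^2(\tau\cdot\widetilde D)-o_P(1)\ge c|\tau|^2-o_P(1).$$
With Step 1, this gives $\hat\tau_R=o_P(1)$ and proves case (c).

In case (a), $\rho=1$ by Lemma 1, and NC(1) follows from (NC). In case (b), NC(1) and $\rho\le C$ imply NC($\rho$). ∎

## 7. Proof of Theorem 2

As in the example of [7, Section 4.3], we use a regressor with a rank-one part and a part of small operator norm.

Choose constants $\epsilon>0$ and $\rho_1$ with $\theta<1+\epsilon^2<\rho_1<\liminf\rho$. For large $T$, choose $z>\lambda_+$ with
$$z-\lambda_+\ge\rho_1d(z).$$
Since $d\ge c$, we have $z\ge\lambda_++c$. Since $|m_i(z)|\le C/(z-\lambda_+)$, the ratio $d(z)/z$ tends to 1 as $z\to\infty$, uniformly in $T$. As $\rho_1>1$, this forces $z\le C$.

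Let $u,v$ be top unit eigenvectors of $A,B$. Let $V$ be deterministic with $\|V\|_F=1$ and $\|V\|=O(T^{-1/2})$. Set
$$D=uv'+\epsilon V,\qquad X=TD .$$
Then $\|D\|_F^2\to1+\epsilon^2$ and $\|D\|\to1$. So (X), (NC) and NC($\theta$) hold. Also
$$\hat\beta_0-\beta^0=\langle X,e\rangle/\|X\|_F^2=O_P(T^{-1}).$$

Choose $\eta>0$ with $(1+\eta)(1+\epsilon^2)<\rho_1$, and put $\tau_*^2=(1+\eta)d(z)$. By Lemma 7(ii), $s_1^2(W-\tau_*D)\ge z-o_P(1)$. Therefore
$$\begin{aligned}\ell_1(\tau_*)-\ell_1(0)&=\tau_*^2\|D\|_F^2-2\tau_*\langle W,D\rangle-s_1^2(W-\tau_*D)+s_1^2(W)\\&\le\bigl[(1+\eta)(1+\epsilon^2)-\rho_1\bigr]d(z)+o_P(1).\end{aligned}$$
This is at most $-c$ wpa1. The same identity shows that wpa1 $\ell_1(\tau)-\ell_1(0)\ge-C|\tau|$ for all $|\tau|\le1$. Hence $|\hat\tau_1|\ge c$ wpa1, which is the first claim.

**The explicit example.** Let $N=T$ be a multiple of 100. Let $A=B$ be diagonal, with 1% of the diagonal entries equal to 4 and the rest equal to 1. Lemma 1 gives (3). By uniqueness, $m_1=m_2$. Writing this common value as $-1/t$, equation (2) becomes
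$$z=f(t):=t^2\left(\frac{0.04}{t-4}+\frac{0.99}{t-1}\right).$$

The function $f$ is strictly convex on $(4,\infty)$ and diverges at both ends. The inverse of its increasing branch equals $-1/m_1(z)$ for large $z$. It therefore continues $m_1$ analytically, with real values, to $(\min f,\infty)$. Hence
$$\lambda_+\le\min f\le f(5)=7.1875 .$$
We have $f(12)=13.68>f(5)$, so $t=12$ lies on the increasing branch. There $d=13.68\,(1-4/12)^2=6.08$, and
$$\rho\ge\frac{13.68-7.1875}{6.08}>1.06 .$$

We may therefore take $\theta=1$, $\epsilon=0.2$ and $V=S/T$, where $S$ is a matrix of signs with $\|S\|=O(\sqrt T)$. A random sign matrix has this property with high probability, so such an $S$ exists. Take $u=v$ to be the normalized indicator of the high-variance indices. The regressor is
$$X_{it}=100\cdot1\{A_{ii}=B_{tt}=4\}+0.2\,S_{it},$$
which is bounded. With this regressor and independent Gaussian errors, one surplus factor slows the convergence rate from $T^{-1}$ to $T^{-1/2}$. ∎
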